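\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FF}{\mathbb F_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\gr}{gr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the higher Steenrod algebras at odd primes}
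\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $p$ and every $n\le p-1$ we give an explicit differential algebra that models the stable mod $p$ cohomology operations of order at most $n$.

Up to order $p-2$ the model is a truncation of Nassau's algebra of $\mathrm{EBP}$ operations. In order $p-1$ a correction term is necessary, and we determine it. For $p=3$ this term already appears in the secondary Steenrod algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be the mod $p$ Steenrod algebra and $H$ the mod $p$ Eilenberg--Mac\,Lane spectrum. The stable operations of order at most $n$ form a graded ring spectrum
\[
\cA^{(n)}=\bigoplus_k\tau_{[0,n)}\Sigma^k\End(H),\qquad \pi_*\cA^{(n)}=A[\sigma]/\sigma^n .
\]
This is the \emph{$n$-ary Steenrod algebra} of Chua \cite{chua}. It determines the Adams differentials $d_r$ of the sphere for $r\le n$.

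Baues \cite{baues} described $\cA^{(2)}$ by a differential algebra and conjectured that this can be done in every order \cite{bauesconj}. For $p=2$, the main theorem of Nassau \cite[Theorem 1.1]{nassau} replaces Baues's algebra by a small one with closed formulas. At that prime no higher order can be treated in this way: it follows from \cite{chua} that $\eta$ acts nontrivially on the $\cA^{(3)}$-module of the sphere, so $\cA^{(3)}$ is not a differential algebra. At odd primes Chua's strictification theorem shows that some differential algebra exists for $n\le 2p-2$, without describing it. We know of no earlier computation of $\cA^{(n)}$ for any $n\ge3$.

From now on $p$ is odd and $q=2p-2$. We compute $\cA^{(n)}$ for all $n\le p-1$. The answer has two ingredients.

The first comes from the appendix of \cite{nassau}. Let $I=(v_0,v_1,\dots)\subset\BP_*$ with $v_0=p$, and let $K=\BP_*\otimes\Lambda(\mu_0,\mu_1,\dots)$ with $\partial\mu_i=v_i$. Nassau's algebra of $\mathrm{EBP}$ operations is the differential algebra
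\[
\Gamma=\Hom_K\bigl(K\otimes_{\BP_*}\BP_*\BP\otimes_{\BP_*}K,\;K\bigr),
\]
whose homology is $A$. Write $\Gamma/I^m$ for the quotient by the maps with values in $I^mK$. We obtain a differential algebra over $\ZZ/p^n$, in dimensions $n-1,\dots,0$:
\[
T^{(n)}_\bullet=\Bigl(\Gamma/I\xrightarrow{\partial}\Gamma/I^2\xrightarrow{\partial}\cdots\xrightarrow{\partial}\Gamma/I^{n-1}\xrightarrow{\partial}\ker\bigl(\Gamma/I^n\xrightarrow{\partial}\Gamma/I^{n+1}\bigr)\Bigr).
\]
Its homology is $A[\sigma]/\sigma^n$. Let $\pi:T^{(n)}_\bullet\to A$ be the projection to $H_0$.

The second ingredient is the Koszul complex $\Lambda(e_0,e_1,\dots)\otimes\FF[y_0,y_1,\dots]$ with $de_i=y_i$. Let $\Omega_j$ be spanned by the monomials with $p$ factors of which $j$ are $e$'s. A monomial with indices $i_1,\dots,i_p$ has degree $2(p^{i_1}+\dots+p^{i_p})-2$. Define contraction by $\langle\xi\cap a,z\rangle=\langle a,\xi z\rangle$ for $a\in A$ and $\xi,z\in A_*$. Then $X_j=\Omega_j\otimes A$ is an $A$-bimodule via
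\[
a\,y_k=\sum_{i\ge0}y_{k+i}\,(\xi_i^{p^k}\cap a),\qquad a\,e_k=\sum_{i\ge0}e_{k+i}\,(\xi_i^{p^k}\cap a),
\]
and $\delta(a)=\sum_{i\ge0}y_i^p\,(\xi_{i+1}\cap a)$ is a derivation $A\to X_0$. With $T_\bullet=T^{(p-1)}_\bullet$ we put
\begin{align*}
D_0&=\{(t,x)\in T_0\oplus X_1\mid dx=\delta\pi(t)\},\\
D_j&=T_j\oplus X_{j+1}\qquad(0<j<p-2),\\
D_{p-2}&=(T_{p-2}\oplus X_{p-1})/\!\sim,
\end{align*}
where the relations are
\begin{equation}\label{rel}
d(e_{i_1}\cdots e_{i_p})\,a\ \sim\ \sigma^{p-2}Q_{i_1}\cdots Q_{i_p}\,a\ \in\ H_{p-2}(T_\bullet)\subset T_{p-2}.
\end{equation}
The differential is $(\partial,d)$ and the product is $(t,x)(t',x')=(tt',\pi(t)x'+x\pi(t'))$.

\begin{thm}\label{main}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] For $1\le n\le p-2$ there is an equivalence of graded ring spectra $\cA^{(n)}\simeq T^{(n)}_\bullet$ which is the identity on $\pi_0=A$.
\item[(b)] There is an equivalence $\cA^{(p-1)}\simeq D_\bullet$. On $\pi_0$ it fixes $\beta$ and multiplies $P^k$ by $u^k$, for some $u\in\FF^\times$.
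\item[(c)] There is no equivalence $\cA^{(p-1)}\simeq T^{(p-1)}_\bullet$.
\end{enumerate}
\end{thm}

We have not determined the unit $u$, and the orders $p\le n\le 2p-2$ remain open.

Take $p=3$ as an example. The relations read
\[
y_ie_je_k-y_je_ie_k+y_ke_ie_j\sim\sigma Q_iQ_jQ_k .
\]
If $t\in T_0$ lifts $P^1$, then $(t,e_0y_0^2)$ lies in $D_0$ and has cube $(t^3,d(e_0e_1y_1))$. The correction is therefore visible in the relation $P^1P^1P^1=0$.

The algebra $T^{(2)}_\bullet$ is called $(P/J^2)_\bullet$ in \cite{nassau}, and Theorem A.3 there asserts that it models the secondary Steenrod algebra at all odd primes. Part (a) confirms this for $p\ge5$. Part (c) shows that it fails for $p=3$, and part (b) supplies the replacement. Our proofs do not use Baues's uniqueness theorem, on which that assertion was based.

The proof of (a) also gives the following. Here $C^\bullet$ is the cobar complex of the differential Hopf algebroid dual to $\Gamma$.

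\begin{coro}\label{adams}
The Adams spectral sequence of the sphere is isomorphic to the spectral sequence of $C^\bullet$ from $E_2$ to $E_{p-1}$, compatibly with $d_r$ for $2\le r\le p-2$, in all stems and filtrations.
\end{coro}

The latter is the regraded algebraic Novikov spectral sequence; see \cite[Theorem 8.3]{gwx}. Miller \cite{miller} compared the two $d_2$ up to Cartan--Eilenberg filtration. Wang and Zhang \cite{wz} compared the $d_r$ on classes from $\Ext^s_{P_*}(\FF,I^k/I^{k+1})$, where $P_*=\BP_*\BP/I$, provided that $s<2p-2$ and $r+k\le 2p-2$.

We use several ideas from elsewhere. The weight filtration is the one that underlies $\mathbb C$-motivic and $\MU$-synthetic spectra \cite{gikr,pst}. Splitting a filtration in a range because its weights are sparse is familiar from formality theorems such as \cite{ch}. The link between Massey powers and Dyer--Lashof operations is due to Kochman \cite{kochman}. The Koszul extension in $D_\bullet$ plays a similar role in Petrov's work on the de Rham complex \cite{petrov}.

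Section \ref{sec:con} establishes the algebraic properties of the models. In section \ref{sec:fil} we filter the Adams resolution $H^{\wedge\bullet+1}$ and split the filtration up to order $p-2$. Section \ref{sec:obs} computes the first obstruction to a further splitting and proves (b) and (c). The appendix contains an $\Ext$ calculation needed for (c).

\section{The construction of $D_\bullet$}\label{sec:con}

\subsection{Conventions}

A ring is a $p$-local $E_1$-ring, and differential algebras are regarded as such. Homotopy classes in a graded ring have a \emph{grade} and a \emph{dimension}. For a connective ring $B$ we write $B_{<n}$ for its truncation.

Let $S[\sigma^{\pm1}]$ be the graded ring with $S^k$ in grade $k$. For a ring $B$ let $\Phi B$ be the connective cover of $B[\sigma^{\pm1}]=B\wedge S[\sigma^{\pm1}]$. Then $\cA^{(n)}=(\Phi\End H)_{<n}$. We identify $\pi_*B$ with $\pi_0\Phi B$ by sending $b\in\pi_mB$ to $(-1)^{m(m-1)/2}b\sigma^{-m}$. Thus $\pi_*\Phi B=(\pi_*B)[\sigma]$, where $\sigma$ has grade and dimension $1$ and $\sigma b=(-1)^{|b|}b\sigma$. Modules over a discrete graded commutative ring are made into bimodules by the Koszul sign rule for the grade.

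For a connective ring $B$ let $L_B$ be the fibre of the bimodule map $B\wedge B\to B$. For a discrete bimodule $M$ put $\Der^j(B,M)=[L_B,\Sigma^jM]$. We use the following consequences of \cite[7.3.5.1, 7.4.1.26]{ha}, which apply to graded and to cosimplicial rings.

\begin{enumerate}
\item[(S1)] A ring map $\tilde B\to B$ with fibre $\Sigma^nM$, $n\ge1$, is the pullback of the zero section $s_0$ and a second section $s$ of $B\oplus\Sigma^{n+1}M\to B$. It is classified by the \emph{$k$-invariant} $s\in\Der^{n+1}(B,M)$, naturally in $B$ and $M$. A ring map to $B$ lifts to $\tilde B$ if and only if it pulls $s$ back to zero.
\item[(S2)] The \emph{Hochschild class} $h:B\to\Sigma L_B\to\Sigma^{n+2}M$ classifies $B\oplus\Sigma^{n+1}M$ as an extension of bimodules, with the two actions given by $s$ and $s_0$. If $B$ is discrete then $h$ determines $s$, because $B\wedge B$ is free. If a $B$-module $N$ is extended from $\tilde B$ then $h\otimes_BN=0$, because $s$ and $s_0$ agree on $\tilde B$.
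\end{enumerate}

\subsection{The algebras $T^{(n)}_\bullet$}

Consider the cosimplicial commutative differential algebra
\[
C^s=\pi_*(\BP^{\wedge s+1})\otimes\Lambda\bigl(\mu_i^{(a)}\mid i\ge0,\ 0\le a\le s\bigr),\qquad\partial\mu_i^{(a)}=v_i^{(a)},
\]
where $v_i^{(a)}$ comes from the $a$-th smash factor. Then $C^0=K$ and $\Gamma=\Hom_K(C^1,K)$. Give $\pi_w(\BP^{\wedge s+1})$ the \emph{weight} $w$ and $\mu_i^{(a)}$ the weight $|v_i|$. The differential preserves weights, and all weights are divisible by $q$.

Let $\cO=\pi_*(\BP^{\wedge\bullet+1})/I$, so that $\cO^1=P_*$ is dual to the algebra $P\subset A$ of reduced powers. Let $V$ be the $\cO$-module associated with the $P_*$-comodule $I/I^2$, and let $W^s$ be the free $\cO^s$-module on the $\mu_i^{(a)}$. Define $U$ by the exact sequence
\[
0\to U\to W\xrightarrow{\partial}V\to0 .
\]
The index $a$ splits $W^s$ into $s+1$ summands, each of which maps isomorphically to $V^s$. Since $\eta_R(v_n)\equiv\sum v_kt_{n-k}^{p^k}$ mod $I^2$, the module $U^1$ has the basis
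\[
\tau_n=\mu_n^{(1)}-\sum_{k\le n}\mu_k^{(0)}t_{n-k}^{p^k}.
\]
One finds $\Delta\tau_n=1\otimes\tau_n+\sum\tau_k\otimes t_{n-k}^{p^k}$. Hence $\Pi=\Lambda_\cO U$ is the cosimplicial ring $A_*^{\otimes\bullet}$, with $t_n$ and $\tau_n$ the conjugates of Milnor's generators. The next lemma extends the case $n=2$ in \cite[Appendix A]{nassau}.

\begin{lemma}\label{lemT}
Reduction mod $I$ identifies $H_*(C)$ with $\Pi\subset\Lambda_\cO W$, and each $C^s$ is quasi-isomorphic to $\Pi^s$ as a weighted differential algebra. Moreover $T^{(n)}_\bullet$ is a differential algebra equivalent to $(\Phi\Gamma)_{<n}$.
\end{lemma}

\begin{proof}
Read the formula for $\tau_n$ in $C^1$. Its boundary lies in $I^2\BP_*\BP$, so we can make it a cycle $\tilde\tau_n$ by adding multiples of the $\mu_i^{(0)}$ with coefficients in $I\BP_*\BP$. Using the edges $(0,a)$, we see that $C^s$ is the tensor product of $K$ with a free graded commutative algebra on $s$ copies of the cycles $t_n$ and $\tilde\tau_n$. Since $K\simeq\FF$, this proves the first assertion.

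In each dimension $j$ the algebra $\Gamma[\sigma^{\pm1}]$ is a copy of $\Gamma$. Divide this copy by the maps with values in $I^{n-j}K$, where $I^m=\BP_*$ for $m\le0$. These maps form a differential ideal in dimensions $\ge0$, because $I$ is invariant and $\partial$ raises the $I$-adic filtration. The connective cover of the quotient complex is $T^{(n)}_\bullet$. Its dimension zero part is a subring by the Leibniz rule, so we get a map of differential algebras $\Phi\Gamma\to T^{(n)}_\bullet$.

By the first paragraph $\Gamma$ is, as a filtered complex, a product of shifted copies of $K$. It thus suffices to show that $K/I\to K/I^2\to\cdots$ has homology $\FF\{1\}$ in every dimension $j<n$. Filter this complex by the subcomplexes with $I^{r-j}K/I^{n-j}K$ in dimension $j$. The filtration is finite in each dimension. For $r<n$ its $r$-th quotient is the Koszul complex $\FF[v_0,v_1,\dots]\otimes\Lambda(\mu_0,\mu_1,\dots)$, whose homology is $\FF\{1\}$ in dimension $r$.
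\end{proof}

\subsection{The correction term}

Let $\fq=\FF\{y_0,y_1,\dots\}$ be the $A$-module dual to $I/I^2$, so that $a\in A$ sends $y_k$ to $\sum_i\langle a,\xi_i^{p^k}\rangle y_{k+i}$. Up to a shift of degrees we have $\Omega_j=\Lambda^j\fq\otimes S^{p-j}\fq$, and the left action on $X_j$ is the diagonal one.

Enlarge $\Omega_0$ to $\tilde\Omega_0$ by a generator $y_{-1}^p$ of degree $0$, in such a way that $y_i\mapsto y_{i-1}^p$ is an $A$-linear embedding of $\fq$. We get an exact sequence
\begin{equation}\label{omega}
0\to\Omega_p\to\Omega_{p-1}\to\cdots\to\Omega_1\to\tilde\Omega_0\to\FF\to0 .
\end{equation}
In $\tilde\Omega_0\otimes A$ one has $\delta(a)=a\,y_{-1}^p-y_{-1}^p\,a$, so $\delta$ is indeed a derivation.

Milnor's formula \cite{milnor} reads $aQ_k=(-1)^{|a|}\sum_iQ_{k+i}(\xi_i^{p^k}\cap a)$. As $p$ and $p-2$ are both odd, it shows that
\[
m:X_p\to\sigma^{p-2}A,\qquad e_{i_1}\cdots e_{i_p}\,a\mapsto\sigma^{p-2}Q_{i_1}\cdots Q_{i_p}\,a
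\]
is a bimodule map. Tensoring \eqref{omega} with $A$ and pushing out along $m$ defines a Hochschild class
\[
\theta:A\to\Sigma^p\sigma^{p-2}A .
\]
We also write $\theta$ for the corresponding element of $\Der^{p-1}(A,\sigma^{p-2}A)$ and for its pullbacks. For $u\in\FF^\times$ let $D(u)_\bullet$ be defined like $D_\bullet$, but with the right side of \eqref{rel} multiplied by $u$.

\begin{lemma}\label{lemD}
The differential algebra $D(u)_\bullet$ is an extension of $T^{(p-2)}_\bullet$ by $\Sigma^{p-2}\sigma^{p-2}A$. Its $k$-invariant is that of $T^{(p-1)}_\bullet$ plus $\pm u\theta$, with a sign independent of $u$.
\end{lemma}

\begin{proof}
Let $\hat A$ be defined like $D_\bullet$, with $A$ in place of $T_\bullet$ and without relations. The Koszul complex is exact, so the homology of $\hat A$ is $A$ in dimension $0$ and $X_p$ in dimension $p-2$. Its $k$-invariant is $\delta$ followed by the connecting map $X_0\to\Sigma^{p-1}X_p$. Up to sign, the associated Hochschild class is \eqref{omega} tensored with $A$.

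The top homology of $T_\bullet\times_A\hat A$ is $\sigma^{p-2}A\oplus X_p$. The algebra $D(u)_\bullet$ is the quotient by the kernel of the bimodule map $(1,um)$ from there to $\sigma^{p-2}A$. Now use the naturality in (S1).
\end{proof}

\begin{lemma}\label{scale}
Every automorphism of the Hopf algebra $A$ has the form $\beta\mapsto a\beta$, $P^k\mapsto b^kP^k$ with $a,b\in\FF^\times$. It is induced by an automorphism of $T^{(n)}_\bullet$, and by an isomorphism $D(u)_\bullet\cong D(b^{-1}u)_\bullet$.
\end{lemma}

\begin{proof}
The primitives of $A_*$ are spanned by $\tau_0$ and the $t_1^{p^j}$. By induction on the degree, an automorphism that fixes $\tau_0$ and $t_1$ therefore fixes all generators. So an automorphism is determined by two scalars.

Lift $a$ and $b$ to $\ZZ_{(p)}^\times$. On $\Gamma[\sigma^{\pm1}]$, multiply the operations of grade $k$ that lower weights by $w$ by $a^kb^{w/q}$. This induces the required automorphism. Extend it to the $X_j$ by multiplying a monomial of degree $k$ in $\Omega_j$ by $b^{k/q}$. This commutes with $d$ and $\delta$. The degree of $e_{i_1}\cdots e_{i_p}$ exceeds the weight of $Q_{i_1}\cdots Q_{i_p}$ by $q$, so $u$ is replaced by $b^{-1}u$.
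\end{proof}

\section{The weight filtration}\label{sec:fil}

We will compare the cosimplicial graded rings
\[
G=\Phi C\qquad\text{and}\qquad Y=\Phi(H^{\wedge\bullet+1}).
\]
We first explain why this suffices.

\subsection{Recovering the operations}

For a cosimplicial graded ring $Z$, the shifted object $Z^{\bullet+1}$ is a $Z$-module through the last coface. Let $\cE(Z)$ be its graded endomorphism ring. A $Z$-module $M$ is \emph{cartesian} if all maps $Z^t\otimes_{Z^s}M^s\to M^t$ are equivalences. In that case
\begin{equation}\label{cofree}
\Hom_Z(M,Z^{\bullet+1})\simeq\Tot_s\Hom_{Z^{s+1}}(M^{s+1},Z^{s+1})\simeq\Hom_{Z^0}(M^0,Z^0),
\end{equation}
since the shift of a cosimplicial object has an extra degeneracy.

Call $Z$ \emph{admissible} if it is connective, $\pi_0Z\cong\Pi$, and each $\pi_jZ$ is a finite sum of copies of $\Pi$ with shifted grades. Maps of admissible rings are required to be isomorphisms on $\pi_0$.

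\begin{lemma}\label{lemE}
On admissible rings $\cE$ is a functor that preserves pullback squares, and $\pi_j\cE(Z)=\Hom_{\FF}(A_*,\pi_jZ^0)$. One has
\[
\cE(Y_{<n})\simeq\cA^{(n)},\qquad\cE(G_{<n})\simeq T^{(n)}_\bullet .
\]
\end{lemma}

\begin{proof}
A basis of $\Pi^{s+1}$ over $\Pi^s$ is also a basis of $Z^{s+1}$ over $Z^s$. Hence $Z^{\bullet+1}$ is cartesian and is preserved by base change along maps of admissible rings. This gives the functoriality. By \eqref{cofree}, $\cE(Z)$ is a product of shifted copies of $Z^0$ indexed by a basis of $A_*$. This description is natural for rings under $Z$, which proves the claims about pullbacks and homotopy groups.

The functor $H^{\wedge\bullet+1}\wedge-$ induces a ring map $\End(H)\to\cE(H^{\wedge\bullet+1})$. The algebra $\Gamma$ consists of the strict endomorphisms of $C^{\bullet+1}$, so it maps to $\cE(C)$. Both maps are equivalences by \eqref{cofree}, the second because $C^1$ is a free differential $K$-module. The same holds after adjoining $\sigma^{\pm1}$. Finally, for $Z=H^{\wedge\bullet+1}$ or $Z=C$, the formula for the homotopy groups shows that the maps
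\[
\cE(Z[\sigma^{\pm1}])\longleftarrow\cE(\Phi Z)\longrightarrow\cE\bigl((\Phi Z)_{<n}\bigr)
\]
are a connective cover and a truncation. Now apply Lemma \ref{lemT}.
\end{proof}

\subsection{Definition of the filtration}

\begin{lemma}\label{lemF}
There is a cosimplicial filtered $E_\infty$-ring $\cdots\to F_{w+1}\to F_w\to\cdots$ with the following properties.
\begin{enumerate}
\item $F_w=H^{\wedge\bullet+1}$ for $w\le0$.
\item The associated graded is equivalent to $C$ as a cosimplicial weighted ring.
\item The maps $\pi_*F_{w+1}\to\pi_*F_w$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Wh$ be the lax symmetric monoidal functor that sends a spectrum to its Whitehead tower. Put $M^m=\MU_{(p)}^{\wedge m+1}$. Let $F^{s,m}$ be the $(s+1)$-fold tensor power of $\Wh(M^m\wedge H)$ over $\Wh(M^m)$, and set $F^s=\Tot_mF^{s,m}$.

The spectrum $F_w^{s,m}$ is $w$-connective, and it equals $M^m\wedge H^{\wedge s+1}$ for $w\le0$. Hence $\lim_wF_w^s=0$. Property (1) holds because $H^{\wedge s+1}$ is an $\MU$-module.

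The associated graded of $F^{s,m}$ is the derived tensor power of $\pi_*(M^m\wedge H)$ over $\pi_*M^m$, with $\pi_w$ placed in weight and dimension $w$. Since $\pi_*(M^m\wedge\BP)$ is free over both $\BP_*$ and $\pi_*M^m$, the commutative differential algebra $\pi_*(M^m\wedge\BP)\otimes_{\BP_*}K$ is a free resolution of $\pi_*(M^m\wedge H)$. The derived tensor power is therefore
\[
\pi_*(M^m\wedge\BP^{\wedge s+1})\otimes\Lambda\bigl(\mu_i^{(a)}\bigr),
\]
naturally in $s$ and $m$. The cosimplicial group $\pi_*(M^\bullet\wedge\BP^{\wedge s+1})$ resolves $\pi_*\BP^{\wedge s+1}$, as $\BP$ is a retract of $\MU_{(p)}$. Only finitely many monomials in the $\mu_i^{(a)}$ occur in each weight. So the map from $C^s$ to the totalization is an equivalence, which is (2).

The filtration is complete and its $w$-th quotient is $w$-connective, so its spectral sequence converges. It starts with $\Pi^s$ and abuts to $\pi_*H^{\wedge s+1}$. These have the same finite dimension in each degree. It therefore collapses, which is (3).
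\end{proof}

Let $R=\Phi\bigl(\bigoplus_{q\mid w}F_w\bigr)$. This cosimplicial ring has both a grade $k$ and a weight $w$. There are ring maps
\[
G\longleftarrow R\longrightarrow Y,
\]
of which the first preserves weights and the second forgets them. Let $\lambda\in\pi_0R$ be the unit placed in weight $-q$. Since $C$ lives in weights divisible by $q$, Lemma \ref{lemF} shows that $\lambda$ is not a zero divisor and that
\[
\pi_*G=\pi_*R/\lambda,\qquad\pi_*Y=\pi_*R/(\lambda-1).
\]

We call $c=-k-w$ the \emph{Cartan degree}. The summand $\Lambda^jU\subset\Pi$ has Cartan degree $j$, while $\sigma$ has Cartan degree $-1$ and $\lambda$ has Cartan degree $q$. Until further notice all maps preserve grade and weight.

\subsection{Derivations}

Let $\Div^jU$ be the $j$-th divided power of $U$ over $\cO$. The bimodule $\Pi$ has the Koszul resolution
\begin{equation}\label{kosres}
\mathcal K_j=\Div^jU\otimes_\cO\Pi\otimes_\cO\Pi,\qquad d\gamma_1(x)=x\otimes1-1\otimes x .
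\end{equation}
Let $M$ be a discrete $\Pi$-module and $m\ge2$. An $\cO$-linear cosimplicial map $f:\Div^mU\to M$ extends to a cocycle $\mathcal K_m\to M$. It thus defines a class $\kappa_f\in\Der^{m-1}(\Pi,M)$, which we can pull back to $G$.

\begin{lemma}\label{lemDer}
Suppose that $M$ vanishes in Cartan degrees $<m$. Then $\Der^j(G,M)=0$ for $j<m-1$, and $f\mapsto\kappa_f$ is an isomorphism
\[
\Hom_\cO(\Div^mU,M)\cong\Der^{m-1}(G,M).
\]
\end{lemma}

\begin{proof}
The spectrum of bimodule maps $L_G\to M$ is the limit, over the twisted arrow category of $\Delta$, of the spectra of $G^s$-bimodule maps $L_{G^s}\to M^t$. The vanishing range and the description of the first remaining group both pass to this limit. So we may fix $[s]\to[t]$ and drop the superscripts.

Regard $\cO$ as a $G$-bimodule through $G\to\Pi\to\cO$, and consider
\[
\Theta=\cO\otimes_{G\wedge G^{\mathrm{op}}}G\simeq\cO\otimes_{\cO\wedge G}\cO .
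\]
We claim that its part $\Theta_c$ of Cartan degree $c>0$ is $c$-connective, with $\pi_c\Theta_c=\Div^cU$.

By Lemma \ref{lemT} we have $G\simeq\Pi[\sigma]$. Up to commutation signs, $\pi_*(\cO\wedge G)$ is therefore the tensor product of $\Lambda_\cO U$ with $B=\pi_*(\cO\wedge\cO)[\sigma]$. The ring $B$ lies in Cartan degrees $\le0$. The K\"unneth spectral sequence has the form
\[
\Tor^B(\cO,\cO)\otimes_\cO\Div U\Longrightarrow\pi_*\Theta,
\]
and $\Div^jU$ has total dimension and Cartan degree $j$. On the left the Cartan degree is thus at most the total dimension, with equality only on $\Div U$. This gives the connectivity and shows that $\pi_c\Theta_c$ is a quotient of $\Div^cU$. The map from $\Theta$ to $\cO\otimes_\Pi\cO$, whose homotopy is $\Div U$, shows that nothing is divided out. This proves the claim.

Now filter $M$ by the submodules $M_{\ge c}$ of Cartan degree $\ge c$. The filtration is complete. Its quotients $M_c$ are $\cO$-modules, and $c\ge m>0$, so
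\[
\Hom_{G\wedge G^{\mathrm{op}}}(L_G,M_c)\simeq\Hom_\cO(\Sigma^{-1}\Theta_c,M_c).
\]
Hence $\Der^j(G,M_c)$ is zero for $j<c-1$ and is $\Hom_\cO(\Div^cU,M_c)$ for $j=c-1$. The vanishing statement follows. It also follows that $\Der^{m-1}(G,M)$ injects into
\[
\Der^{m-1}(G,M_m)=\Hom_\cO(\Div^mU,M).
\]
This injection sends $\kappa_f$ to $f$, so it is bijective.
\end{proof}

\subsection{Proof of $\cA^{(n)}\simeq T^{(n)}_\bullet$}

\begin{lemma}\label{lemSplit}
The truncation $G\to G_{<p-2}$ lifts to a ring map $G\to R_{<p-2}$. The induced map $G_{<p-2}\to Y_{<p-2}$ is an equivalence that preserves $\sigma$.
\end{lemma}

\begin{proof}
The map $\pi_0R\to\Pi$ is a map of graded commutative $\FF$-algebras, and it is bijective in Cartan degrees $<q$. Each $\Pi^s$ is free on generators of Cartan degrees $0$ and $1$. So there is a unique multiplicative section, and by uniqueness it is cosimplicial. It gives a lift $G\to R_{<1}$ and an identification $\pi_*R=\Pi[\sigma,\lambda]$.

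Suppose that we have a lift to $R_{<n}$. The map
\begin{equation}\label{step}
R_{<n+1}\longrightarrow R_{<n}\times_{G_{<n}}G_{<n+1}
\end{equation}
has fibre $\Sigma^nM$ with $M=\lambda\sigma^n\Pi[\lambda]$. This module vanishes in Cartan degrees $<q-n$. By (S1) the obstruction to the next lift lies in $\Der^{n+1}(G,M)$. By Lemma \ref{lemDer} this group is zero if $n+1<q-n-1$, that is, if $n<p-2$.

The lift preserves $\sigma$, because $\sigma$ has only one preimage in its Cartan degree. On homotopy groups the composite to $Y_{<p-2}$ is therefore a truncation of the isomorphism $\Pi[\sigma]\to\Pi[\sigma,\lambda]/(\lambda-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Truncate the equivalence of Lemma \ref{lemSplit} and apply Lemma \ref{lemE}. The induced automorphism of $A$ comes from an automorphism of the cosimplicial ring $A_*^{\otimes\bullet}$, so it is a Hopf algebra automorphism. Lemma \ref{scale} lets us correct it to the identity.
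\end{proof}

\begin{proof}[Proof of Corollary \ref{adams}]
In grade $-t$, Lemma \ref{lemSplit} gives an equivalence of cosimplicial spectra
\[
\tau_{[t,t+p-2)}C\simeq\tau_{[t,t+p-2)}H^{\wedge\bullet+1}.
\]
Since $\sigma$ is preserved, the induced isomorphisms of homotopy groups do not depend on $t$. From $E_2$ on, the spectral sequence of a cosimplicial spectrum is that of its totalized Postnikov tower. So $d_r$, viewed as a relation between $E_2^{*,t}$ and $E_2^{*,t+r-1}$, depends only on the truncation $\tau_{[t,t+r)}$. These relations for $r\le p-2$ determine the pages up to $E_{p-1}$.
\end{proof}

\section{The obstruction in order $p-1$}\label{sec:obs}

For $n=p-2$ the module $M$ in \eqref{step} starts in Cartan degree $p$, where it equals $\lambda\sigma^{p-2}\cO$. By Lemma \ref{lemDer} the obstruction is $\kappa_f$ for a unique map
\[
f:\Div^pU\to\lambda\sigma^{p-2}\cO .
\]
Let $\Pi_f$ be the extension of $\Pi$ by $\Sigma^{p-2}\lambda\sigma^{p-2}\Pi$ with $k$-invariant $\kappa_f$. By (S1), the ring $G\times_\Pi\Pi_f$ maps to the pullback of \eqref{step} to $G$. After truncation we obtain a ring map
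\begin{equation}\label{rho}
G_{<p-1}\times_\Pi\Pi_f\longrightarrow R_{<p-1}.
\end{equation}
On homotopy groups it is the inclusion of $\Pi[\sigma]/\sigma^{p-1}\oplus\lambda\sigma^{p-2}\Pi$. In particular it is an equivalence in Cartan degrees $\le p$.

\subsection{Massey powers}

Let $\varphi^*$ denote base change along the Frobenius of $\cO$. Let $\Ver:\Div^pU\to\varphi^*U$ be the natural map $\gamma_p(x)\mapsto1\otimes x$. We suppress the factor $\lambda\sigma^{p-2}$ in the values of $f$.

\begin{lemma}\label{lemf}
One has $f=g\circ\Ver$, where $g:\varphi^*U\to\cO$ satisfies $g(1\otimes\tau_n)=u\,t_{n+1}$ for all $n$ and a fixed $u\in\FF^\times$.
\end{lemma}

\begin{proof}
Since $S_{(p)}$ has no homotopy in dimensions $1,\dots,2p-4$, connective rings with homotopy in dimensions $\le p-2$ are the same as such differential algebras over $\ZZ_{(p)}$. For a cycle $x$ of dimension $0$, a \emph{defining system} consists of homogeneous chains $x_1=x,x_2,\dots,x_{p-1}$ with
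\[
\partial x_j=\sum_{0<i<j}(-1)^{i-1}x_ix_{j-i}.
\]
The same sum for $j=p$ represents the Massey power $\langle x\rangle\in\pi_{p-2}$. Defining systems are maps out of a cofibrant algebra, so they are homotopy invariant.

Let $x\in U^s$ be homogeneous. In $\Pi_f^s$ it has a defining system that is unique up to homotopy, because $\Pi_f\to\Pi$ is an equivalence in Cartan degrees $<p$. The ring $\Pi_f^s$ is the $A_\infty$-algebra whose only higher product $m_p$ is a Hochschild cocycle representing $\kappa_f$. The inclusion of \eqref{kosres} into the bar resolution takes $\gamma_p(x)$ to $\pm[x|\cdots|x]$. Therefore
\[
\langle x\rangle=\pm m_p(x,\dots,x)=\pm f(\gamma_px).
\]

Let $m$ be the degree of $x$, which is odd. Let $\mathbb P=\bigoplus_jH\wedge(S^{m})^{\wedge j}_{h\Sigma_j}$ be the free $E_\infty$-$H$-algebra on a class $\iota$ of degree $m$. Its summands of word length $1<j<p$ vanish. So $\iota$ has a defining system in $\Phi\mathbb P$ that is homogeneous for the word length. In word length $p$ and degree $pm+p-2$ the homotopy of $\mathbb P$ is spanned by $\beta Q^{(m+1)/2}\iota$. Hence
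\[
\langle\iota\rangle=c_m\,\sigma^{p-2}\beta Q^{(m+1)/2}\iota\qquad\text{for some }c_m\in\FF .
\]

We need that $c_1\ne0$. This is a case of Kochman's theorem \cite{kochman}, and it can be seen as follows. If $c_1=0$, the defining system extends to $x_p$. It then gives classes $b_j$ in the homology of the bar construction of $\mathbb P$, for $j\le p$, of degree $2j$ and word length $j$, with $\Delta b_j=\sum b_i\otimes b_{j-i}$. But this bar construction is the free $E_\infty$-$H$-algebra on $b_1$, and its homology is a Hopf algebra. So $b_p$ is a multiple of $b_1^p$ and is primitive. This is absurd, since its iterated reduced diagonal is $b_1^{\otimes p}$.

Now $\bigoplus_{q\mid w}F_w^s$ is a weighted $E_\infty$-algebra over $F_0^0=H$. Map $\mathbb P$ to it by sending $\iota$ to $x$. This gives a defining system for $x$ in $R^s_{<p-1}$. It lies in Cartan degrees $<p$, so it lifts along \eqref{rho}. Projecting to $\Pi_f$ we find
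\begin{equation}\label{fbq}
f(\gamma_px)=\pm c_m\cdot\bigl(\text{coefficient of $\lambda$ in }\beta Q^{(m+1)/2}x\in\Pi^s[\lambda]\bigr),
\end{equation}
with a sign that depends only on $m$.

By \eqref{fbq}, $f(\gamma_px)$ is additive in $x$. Take $s\ge1$, choose finitely many elements $z_i$ of a homogeneous basis of $U^s$, and let $x=\sum a_iz_i$ be homogeneous. Additivity says that
\[
\sum_\alpha a^\alpha f\Bigl(\prod_i\gamma_{\alpha_i}z_i\Bigr)=0,
\]
where the sum runs over the $\alpha$ with $\sum\alpha_i=p$ and all $\alpha_i<p$. If the degree of $x$ is large, each $a_i$ ranges over more than $p$ elements of the domain $\cO^s$. So all coefficients of this polynomial vanish. The monomials that occur span the kernel of $\Ver$, and thus $f=g\circ\Ver$.

Steinberger's calculation \cite[III.2.3]{bmms} gives $\beta Q^1\tau_0=\pm t_1$ in $\pi_*(H\wedge H)$. By \eqref{fbq} we get $g(1\otimes\tau_0)=ut_1$ with $u\ne0$. Write $g_n=g(1\otimes\tau_n)$. Since $g$ is cosimplicial,
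\[
\Delta g_n=1\otimes g_n+\sum_{k\le n}g_k\otimes t_{n-k}^{p^{k+1}} .
\]
The elements $ut_{n+1}$ satisfy the same equations. By induction $g_n-ut_{n+1}$ is primitive. For $n\ge1$ there are no primitives in its degree, so it is zero.
\end{proof}

\subsection{Proof of $\cA^{(p-1)}\simeq D_\bullet$}

We now forget the weights and put $\lambda=1$. Shifts of the grade are omitted, and unadorned tensor products of cosimplicial modules are over $\cO$. Let $N=\Pi^{\bullet+1}$, with its action of $\cE(\Pi)=A$. Let $h_f:\Pi\to\Sigma^p\Pi$ be the Hochschild class of $\Pi_f$, and consider the $A$-linear map
\[
h=h_f\otimes_\Pi N:N\to\Sigma^pN .
\]

\begin{lemma}\label{lemh}
Up to sign, the Hochschild class of $\cE(\Pi_f)$ is obtained by applying $\Hom_\Pi(-,N)$ to $h$.
\end{lemma}

\begin{proof}
Write $\Pi_f$ as the pullback of two sections $s,s_0:\Pi\to\Pi'=\Pi\oplus\Sigma^{p-1}\Pi$. By Lemma \ref{lemE}, $\cE(\Pi_f)$ is the pullback of $\cE(s)$ and $\cE(s_0)$. The section $\cE(s_0)$ exhibits $\cE(\Pi')$ as the trivial extension $A\oplus\Sigma^{p-1}A$. By (S2) the required class is that of the bimodule
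\[
\cE(\Pi')=\Hom_{\Pi'}(s^*N,s_0^*N)=\Hom_\Pi(N,\Pi'\otimes_\Pi N).
\]
It is therefore $\Hom_\Pi(N,h)$. Now $A$-linear maps $N\to\Sigma^pN$ correspond to bimodule maps $A\to\Hom_\Pi(N,\Sigma^pN)$. Both $\Hom_\Pi(N,h)$ and $\Hom_\Pi(h,\Sigma^pN)$ are the bimodule map that corresponds to $h$.
\end{proof}

Omitting the last summand of $W^{s+1}$ gives an isomorphism $U^{s+1}\cong W^s\otimes_{\cO^s}\cO^{s+1}$. Hence
\[
N=\Lambda W\otimes\cO^{\bullet+1},
\]
with $\Pi$ acting through $U\subset W$. In $N^0=A_*$ the defining formula for $\tau_n$ becomes $\tau_n+\sum\mu_k^{(0)}t_{n-k}^{p^k}=0$. So the $\mu_k^{(0)}$ are Milnor's exterior generators.

The coproduct of $\Lambda W$ defines $\psi:N\to\Lambda W\otimes N$. Let $\psi_p:N\to\Lambda^pV\otimes N$ be its projection, which is $\Pi$-linear.

For a map $U'\to W'$ of $\cO$-modules let $\Kos(U'\to W')$ be the Koszul complex with $\Div^jU'\otimes\Lambda^{p-j}W'$ in dimension $j$. For a levelwise split injection of free modules it resolves $\Lambda^p$ of the cokernel. So we can define
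\[
\chi:\ \Lambda^pV\xleftarrow{\ \simeq\ }\Kos(U\to W)\longrightarrow\Sigma^p\Div^pU\xrightarrow{\ f\ }\Sigma^p\cO .
\]

\begin{lemma}\label{lemchi}
The map $\psi$ is $A$-linear, and $h=\pm(\chi\otimes N)\circ\psi_p$ as $A$-linear maps of $\Pi$-modules.
\end{lemma}

\begin{proof}
The components of $\psi$ are composites of the operators $\partial/\partial\mu_i^{(b)}$. Let $s\ge1$ and choose a vertex $a\ne b$. This vertex gives an isomorphism $N^s=\Pi^s\otimes_{\FF}N^0$. Here $A$ acts on the second factor and $\partial/\partial\mu_i^{(b)}$ on the first, so the two commute. The case $s=0$ follows because the cofaces are injective.

The map $h$ is represented by the cocycle $f$ on the resolution $\mathcal K\otimes_\Pi N=\Div U\otimes\Pi\otimes N$ of $N$. Define
\begin{align*}
\Div U\otimes\Pi\otimes N&\longrightarrow\Div U\otimes\Lambda W\otimes N,\\
\gamma\otimes z\otimes n&\longmapsto(-1)^j\gamma\otimes(1\otimes z)\psi(n)\qquad(\gamma\in\Div^jU).
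\end{align*}
For $x\in U$ we have
\[
(1\otimes x)\psi(n)-\psi(xn)=-(x\otimes1)\psi(n).
\]
So this is a chain map when the target has the Koszul differential of $U\to W$. It is linear over $\Pi$ and $A$, which act on the target through $N$.

Project to the summand $\Kos(U\to W)\otimes N$ of word length $p$. The resulting chain map induces $\psi_p$ on $H_0$. In dimension $p$ it sends $\gamma\otimes z\otimes n$ to $-\gamma\otimes zn$. Composing with $f$ gives the claim.
\end{proof}

\begin{lemma}\label{lemtheta}
The Hochschild class of $\cE(\Pi_f)$ is a unit multiple of $\theta$.
\end{lemma}

\begin{proof}
Projection to the top term followed by $\Ver$ is a natural map $\Kos(U'\to W')\to\Sigma^p\varphi^*U'$. Apply it to the square of arrows
\[
\begin{array}{ccc}
(U\to W)&\longrightarrow&(W= W)\\
\downarrow&&\downarrow\\
(0\to V)&\longrightarrow&(V= V)
\end{array}
\]
and take horizontal fibres. The two Koszul complexes on the right are acyclic. With Lemma \ref{lemf} we find that $\chi$ is, up to sign, the composite
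\[
\Lambda^pV\longrightarrow\Sigma^{p-1}\Div^pV\xrightarrow{\Ver}\Sigma^{p-1}\varphi^*V\longrightarrow\Sigma^p\varphi^*U\xrightarrow{\ g\ }\Sigma^p\cO .
\]
The first map is the connecting map of the exact complex $\Kos(V=V)$.

The last two maps classify the pushout of $0\to\varphi^*U\to\varphi^*W\to\varphi^*V\to0$ along $g$. This pushout is cartesian. It belongs to the comodule with basis $1,\mu_0,\mu_1,\dots$ and coaction
\[
\mu_n^{(1)}=\sum_{k\le n}\mu_k^{(0)}t_{n-k}^{p^{k+1}}+u\,t_{n+1}.
\]
Sending $u\cdot1\mapsto v_0$ and $\mu_n\mapsto v_{n+1}$ identifies this comodule with $I/I^2$.

The dual of $\Kos(V=V)$ is $\Omega_\bullet$, and the dual of $\Ver$ is the inclusion of the $p$-th powers. So, up to a unit, $\chi$ is represented by the exact sequence of comodules dual to \eqref{omega}.

Let $Z$ be a bounded below $P_*$-comodule of finite type. By \eqref{cofree}, the functor $\Hom_\Pi(-,N)$ takes $Z\otimes N$ to the bimodule $Z^\vee\otimes_{\FF}A$ with the diagonal left action. It thus takes $\chi\otimes N$ to a unit multiple of the class of \eqref{omega} tensored with $A$. It takes $\psi_p$ to the bimodule map $X_p\to A$ that sends $e_{i_1}\cdots e_{i_p}$ to the functional dual to $\mu_{i_1}^{(0)}\cdots\mu_{i_p}^{(0)}$ in the Milnor basis. That map is $\pm m$. Lemmas \ref{lemh} and \ref{lemchi} finish the proof.
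\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Compose \eqref{rho} with $R_{<p-1}\to Y_{<p-1}$ and apply $\cE$. By Lemma \ref{lemE} we get a ring map
\[
T^{(p-1)}_\bullet\times_A\cE(\Pi_f)\longrightarrow\cA^{(p-1)} .
\]
It is an isomorphism on $\pi_j$ for $j<p-2$, and on $\pi_{p-2}$ it adds the two copies of $\sigma^{p-2}A$. By (S1), the top $k$-invariant of $\cA^{(p-1)}$ is the sum of those of the two factors. Lemmas \ref{lemtheta} and \ref{lemD} now give $\cA^{(p-1)}\simeq D(u')_\bullet$ for some unit $u'$. As in (a), the induced automorphism of $A$ is a Hopf algebra automorphism. By Lemma \ref{scale} we can arrange that $u'=1$ and that $\beta$ is fixed.
\end{proof}

\subsection{Proof of $\cA^{(p-1)}\not\simeq T^{(p-1)}_\bullet$}

We distinguish the two rings by their modules. Let $B$ be one of $T^{(n)}_\bullet$ and $D_\bullet$. A \emph{lift} of an $A$-module $\bar M$ is a connective $B$-module $M$ with $A\otimes_BM\simeq\bar M$. Its homotopy groups are then $\pi_jB\otimes_A\bar M$. Consider the $A$-modules
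\[
E=A\otimes_P\FF=\Lambda(Q_0,Q_1,\dots),\qquad E'=\Lambda(Q_0,\dots,Q_{p-1}),
\]
and let $\phi:E\to E'$ be the quotient map.

\begin{lemma}\label{lemlift}
Both $E$ and $E'$ lift to $T^{(p-1)}_\bullet$.
\end{lemma}

\begin{proof}
For $m\le\infty$ the ideal $I_m=(v_i\mid i<m)$ is invariant, so $C/I_m$ is a cartesian $C$-module. Its homology is the submodule of $\Lambda W\subset N$ that belongs to the subcomodule $\Lambda(\mu_i^{(0)}\mid i<m)$ of $A_*$. By \eqref{cofree}, the homology of the $\Gamma$-module $\Hom_C(C/I_m,C^{\bullet+1})$ is the dual of this comodule. For $m=\infty$ and $m=p$ we get $E$ and $E'$. Now apply $\Phi$ and extend scalars to $T^{(p-1)}_\bullet$.
\end{proof}

\begin{lemma}\label{lemnolift}
The module $E$ does not lift to $D_\bullet$.
\end{lemma}

\begin{proof}
Put $B=T^{(p-2)}_\bullet$, and let $h_T$ and $h_D$ be the Hochschild classes of $T^{(p-1)}_\bullet$ and $D_\bullet$ over $B$. Suppose that $E$ lifts to $D_\bullet$, and let $M$ be the induced $B$-module. Let $M'$ be the $B$-module induced from a lift of $E'$ to $T^{(p-1)}_\bullet$. By (S2) we have $h_D\otimes_BM=0$ and $h_T\otimes_BM'=0$.

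We first lift $\phi$ to a map $M\to M'$, using the Postnikov tower of $M'$. The obstructions lie in the grade zero part of
\[
\Ext_A^{j+1}(E,\sigma^jE')=\Ext_P^{j+1}(\FF,\sigma^jE'),\qquad1\le j\le p-3 .
\]
The grades of $\sigma^jE'$ are congruent to $j,\dots,j+p$ modulo $q$. None of these is divisible by $q$, so the groups vanish.

By naturality, $h_D\otimes_BM'$ becomes zero on $M$. By Lemma \ref{lemD} we have $h_D=h_T\pm\theta$. It follows that
\[
(\theta\otimes_AE')\circ\phi=0\quad\text{in}\quad\Ext_A^p(E,\sigma^{p-2}E')=\Ext_P^p(\FF,\sigma^{p-2}E').
\]
By the definition of $\theta$, this element is the class of \eqref{omega}, restricted to $P$ and pushed forward along $\Omega_p\to\FF\{Q_0\cdots Q_{p-1}\}\subset E'$. That line is a direct summand of the $P$-module $E'$. So we have a contradiction to Lemma \ref{lemnonzero} of the appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
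In view of (b) and the last two lemmas, it suffices to show that $\alpha^*E\cong E$ for every automorphism $\alpha$ of the graded algebra $A$. We have
\[
\sum_{i\le k}|Q_i|<qp^k<|Q_{k+1}|,
\]
so $E$ vanishes in the degrees of the generators $P^{p^k}$ of $P$. The cyclic module $\alpha^*E$ is therefore a quotient of $E$. It has the same Poincar\'e series, so the two are isomorphic.
\end{proof}

\begin{remark}
For $p=3$ we have $B=A$, and the proof of Lemma \ref{lemnolift} shows that $h_D\otimes_AE'\ne0$. So $\Lambda(Q_0,Q_1,Q_2)$ admits no action of the secondary operations, although it lifts to $T^{(2)}_\bullet$. This recovers Toda's theorem \cite{toda} that $V(2)$ does not exist at the prime $3$.
\end{remark}

\appendix

\section{A nonzero class in the cohomology of $P$}

Let $\bar\fq=\fq/(y_i\mid i\ge p)$, and let $\fr\subset\bar\fq$ be spanned by $y_1,\dots,y_{p-1}$. Pushing \eqref{omega} forward along $\Omega_p\to\Lambda^p\bar\fq\cong\FF$ gives a class $\omega\in H^p(P)=\Ext_P^p(\FF,\FF)$.

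\begin{lemma}\label{lemnonzero}
The class $\omega$ is not zero.
\end{lemma}

\begin{proof}
\emph{Step 1: a product formula.}
By naturality we may compute $\omega$ from the Koszul complex of $\bar\fq$. Contraction with the $P$-linear functional $\bar\fq\to\bar\fq/\fr=\FF$ gives maps
\[
\Lambda^j\bar\fq\otimes S^{p-j}\bar\fq\to\Lambda^{j-1}\fr\otimes S^{p-j}\bar\fq\qquad(1\le j\le p).
\]
Together with the projection $S^p\bar\fq\to\FF\{y_0^p\}$ they form, up to signs, a chain map to the exact sequence
\[
0\to\Lambda^{p-1}\fr\to\cdots\to\fr\otimes S^{p-2}\bar\fq\to S^{p-1}\bar\fq\to\FF\to0 .
\]
This chain map is an isomorphism on the leftmost terms. Let $z\in H^{p-1}(P)$ be the class of the displayed sequence. The projection to $y_0^p$ takes the extension $\tilde\Omega_0$ to $h_0=[\xi_1]$. Hence $\omega=\pm h_0z$.

Let $\varepsilon\in H^1(P;\fr)$ be the class of $0\to\fr\to\bar\fq\to\FF\to0$. Multiplication maps the complex $(\fr\to\bar\fq)^{\otimes(p-1)}$ to the resolution above. So $z$ is, up to sign, the image of $\varepsilon^{p-1}$ under $\fr^{\otimes(p-1)}\to\Lambda^{p-1}\fr$.

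\emph{Step 2: passage to the associated graded.}
Filter $P$ by the powers of its augmentation ideal, and put $y_i$ in filtration $i$. We use the following results of May; see \cite[\S3.2]{ravenel}. The algebra $\gr P$ is the restricted enveloping algebra of the Lie algebra spanned by the matrix units $y_j\mapsto y_{i+j}$ with $i\ge1$ and $j\ge0$. Its cohomology is a subquotient of $\Lambda(h_{i,j})\otimes\FF[b_{i,j}]$. Writing $[i]=1+p+\dots+p^{i-1}$, the class $h_{i,j}$ has bidegree $(1,qp^j[i])$ and $b_{i,j}$ has bidegree $(2,qp^{j+1}[i])$.

The internal degree of $h_0z$ is $qpe$, where $e=1+\sum_{i=1}^{p-2}[i]$. Suppose that a monomial of cohomological degree $p-1$ has this internal degree. The number of its factors $h_{i,0}$ is divisible by $p$, so there are none. The number of its factors $h_{i,1}$ and $b_{i,0}$ is then congruent to $e\equiv p-1$ modulo $p$. So the monomial is a product of $p-1$ distinct $h_{i,1}$. This forces $e\ge\sum_{i=1}^{p-1}[i]>e$, which is impossible.

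Thus $H^{p-1}(\gr P)$ vanishes in this degree, and no May differential can hit $h_0z$. It remains to show that the class $h_0z$, formed in the same way over $\gr P$, is not zero.

\emph{Step 3: restriction to a subalgebra.}
Consider the restricted Lie subalgebra spanned by
\[
t:y_0\mapsto y_1,\qquad a_i:y_0\mapsto y_i,\qquad b_i:y_1\mapsto y_i\qquad(2\le i\le p-1).
\]
The $a_i$ and $b_i$ span an abelian ideal with trivial restriction, and $[b_i,t]=a_i$. Give $a_i$ and $b_i$ degree one in an additional grading, one for each $i$. Then $z$ has multidegree $(1,\dots,1)$.

In this multidegree the restricted cohomology of the ideal is concentrated in degree $p-2$, where it is
\[
J=\bigotimes_{i=2}^{p-1}\FF\{a_i^*,b_i^*\},\qquad t\,a_i^*=\pm b_i^*,\quad t\,b_i^*=0 .
\]
The Hochschild--Serre spectral sequence therefore has a single row. It identifies $z$ with an element of
\[
H^1(\FF[t]/t^p;J)=\ker t^{p-1}/\operatorname{im}t .
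\]

The abelian subalgebra spanned by $t$ and the $a_i$ acts trivially on $\fr$. There $\varepsilon$ restricts to $t^*y_1+\sum a_i^*y_i$, so $z$ restricts to $\pm(p-1)!\,t^*a_2^*\cdots a_{p-1}^*$. Hence $z$ is represented by some $\zeta\in J$ in which $a_2^*\otimes\cdots\otimes a_{p-1}^*$ has a nonzero coefficient.

Multiplication by $h_0=t^*$, from $H^1$ to $H^2=\ker t/\operatorname{im}t^{p-1}$, is induced by $\pm t^{p-2}$. The element $t^{p-2}\zeta$ is a nonzero multiple of $(p-2)!\,b_2^*\otimes\cdots\otimes b_{p-1}^*$, while $t^{p-1}$ acts on $J$ as zero. Therefore $h_0z\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baues} H.-J. Baues, \emph{The algebra of secondary cohomology operations}, Progr. Math. 247, Birkh\"auser, 2006.

\bibitem{bauesconj} H.-J. Baues, \emph{A conjecture on homotopy groups of spheres, details on the algebra of higher cohomology operations}, arXiv:0807.0168.

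\bibitem{bmms} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{chua} D. Chua, \emph{The $E_3$ page of the Adams spectral sequence}, arXiv:2105.07628.

\bibitem{ch} J. Cirici and G. Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. 15 (2022).

\bibitem{gikr} B. Gheorghe, D. C. Isaksen, A. Krause and N. Ricka, \emph{$\mathbb C$-motivic modular forms}, J. Eur. Math. Soc. 24 (2022).

\bibitem{gwx} B. Gheorghe, G. Wang and Z. Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. 226 (2021). Numbering as in arXiv:1809.09290.

\bibitem{kochman} S. O. Kochman, \emph{Symmetric Massey products and a Hirsch formula in homology}, Trans. Amer. Math. Soc. 163 (1972), 245--260.

\bibitem{ha} J. Lurie, \emph{Higher algebra}, 2017.

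\bibitem{miller} H. R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra 20 (1981), 287--312.

\bibitem{milnor} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958), 150--171.

\bibitem{nassau} C. Nassau, \emph{On the secondary Steenrod algebra}, New York J. Math. 18 (2012), 679--705. Numbering as in arXiv:1011.2471.

\bibitem{petrov} A. Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem{pst} P. Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem{ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{toda} H. Toda, \emph{On spectra realizing exterior parts of the Steenrod algebra}, Topology 10 (1971), 53--65.

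\bibitem{wz} X. Wang and Y. Zhang, \emph{A correspondence between higher Adams differentials and higher algebraic Novikov differentials at odd primes}, arXiv:2305.12630.

\end{thebibliography}

\end{document}
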